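\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem-intro}{Theorem}
\newtheorem*{question-intro}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
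\newcommand{\qq}{/\!\!/}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vect}{Vec}

\begin{document}

\title[Hopf algebras that admit integral Hopf orders]{The weakly group-theoretical Hopf algebras that admit integral Hopf orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which weakly group-theoretical complex Hopf algebras admit a Hopf order over a number ring. No semisimple Hopf algebra outside this class is known. Such an order exists if and only if the Hopf algebra $H$ has normal Hopf subalgebras $A\subseteq B$ such that $A$ is central in $B$, the quotient $B\qq A$ is the group algebra of an abelian group, and $H\qq A\to H\qq B$ is cocentral. Moreover, every semisimple Hopf algebra with such a pair is weakly group-theoretical.

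The pair is extracted from an order by an argument of Harder--Narasimhan type in the Drinfeld double. In the other direction, an order is built from canonical lattices in representations of finite Heisenberg groups.
\end{abstract}
\maketitle

\section{Introduction}

We first describe the problem and the results on it that precede this paper.

\subsection{Hopf orders in semisimple Hopf algebras}
The complex group algebra of a finite group $G$ contains the lattice $\Z G$, which is stable under all the Hopf algebra operations. Much of the arithmetic of finite groups rests on this fact. A complex Hopf algebra $H$ admits an \emph{integral Hopf order} if $H\simeq X\ot_{\Ow_K}\Co$, where $\Ow_K$ is the ring of integers of a number field and $X$ is a finitely generated projective Hopf algebra over $\Ow_K$.

Larson \cite{La} showed that, for a semisimple $H$ with this property, the dimension of each irreducible representation divides $\dim H$. Kaplansky's sixth conjecture is the same assertion without the hypothesis. This raised the problem of deciding how restrictive the hypothesis is.

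\subsection{Existence and non-existence of integral Hopf orders}
Cuadra and Meir found the first semisimple Hopf algebras without integral Hopf orders \cite{CM1,CM3}. They are Drinfeld twists of group algebras, and they are simple. Carnovale, Cuadra, and Masut \cite{CCM} treated several families of groups of Lie type and deduced that every finite non-abelian simple group has a twist of this kind. These proofs exhibit a character value that is not integral. As stressed in \cite{CCM}, they do not reveal the cause of the phenomenon. It was asked in \cite{CM3} whether simplicity is responsible for it.

There are also positive results. By \cite{CM4}, a twist supported on an abelian subgroup has an integral Hopf order when one half of a Lagrangian decomposition lies in an abelian normal subgroup. By \cite{CM2}, Nikshych's non-group-theoretical Hopf algebras of dimension $4p^2$ have one too, and it involves a square root of $\zeta_p-1$. All these results concern particular families. The general problem behind them is:

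\begin{question-intro}
Which complex semisimple Hopf algebras admit an integral Hopf order?
\end{question-intro}

\subsection{Subject of the paper}
We answer this question for the \emph{weakly group-theoretical} Hopf algebras, that is, those whose representation category is Morita equivalent to a nilpotent fusion category \cite{ENO}. This class contains the group algebras and the semisimple Hopf algebras of dimension $p^aq^b$. It is closed under duals, twists, doubles, Hopf subalgebras, and quotients. To our knowledge it contains every semisimple Hopf algebra constructed so far, and it is conjectured to contain all of them; see \cite{ENO,Na}.

For a normal Hopf subalgebra $A$ of $H$, we write $H\qq A=H/HA^+$. A pair $A\subseteq B$ of normal Hopf subalgebras of $H$ will be called \emph{admissible} if:
\begin{enumerate}
\item[(a)] $A$ is central in $B$;
\item[(b)] $B\qq A$ is the group algebra of an abelian group;
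\item[(c)] the projection $H\qq A\to H\qq B$ is cocentral.
\end{enumerate}

\begin{theorem-intro}
For a complex semisimple Hopf algebra $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is weakly group-theoretical and admits an integral Hopf order.
\item[(ii)] $H$ has an admissible pair.
\end{enumerate}
\end{theorem-intro}

This combines Theorems \ref{main1} and \ref{main2}. Conditions (a) and (c) force $A$ to be commutative and $H\qq B$ to be cocommutative. Hence, whatever its dimension, a Hopf algebra as in (i) is an extension in only three steps, with factors
$$\Co^{\Gamma},\qquad \Co V,\qquad \Co F,$$
where $\Gamma$ and $F$ are finite groups and $V$ is a finite abelian group. The case $V=1$ is that of the abelian extensions. This also accounts for the negative results recalled above. A simple Hopf algebra that is neither commutative nor cocommutative has no admissible pair.

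We outline the proof. Let $\Lambda$ generate the integrals of an order of $H$. Larson studied the divisor $\varepsilon(\Lambda)$ of $\dim H$. We compare its size with $\sqrt{\dim H}$, and call the logarithm of the ratio the \emph{bias} of the order. In the Drinfeld double $D$, each fusion subcategory of $\Rep D$ acquires a bias, which equals that of its centralizer. There is a smallest subcategory $\cE$ of maximal bias, and its centralizer $\cE'$ is the largest. We show that the corresponding quotients of $D$ form a cocentral surjection onto a group algebra, whose kernel is commutative and cocommutative. The admissible pair is obtained by restricting these quotients to $H$.

Conversely, an admissible pair splits $H$ into irreducible representations of finite Heisenberg groups. Each of them carries a lattice that is canonical up to a scalar. We prove that the scalars can be chosen so that the operator $y\ot z\mapsto y_{(1)}\ot y_{(2)}z$ preserves the tensor square of the total lattice. This yields a Hopf order.

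Several ideas are borrowed. The bias is a non-commutative variant of the degree used by Fargues \cite{Fa} for finite flat commutative group schemes, and our use of its extrema resembles the measuring argument of Chermak and Delgado \cite{CD}. The canonical lattices generalize the Barnes--Wall lattices attached to Clifford groups \cite{NRS}. The denominators $\sqrt{\zeta_p-1}$ in their construction appear in \cite{CM2}. The hypothesis of being weakly group-theoretical is used only once, through a theorem of Natale \cite{Na}.

\subsection{Organization of the paper}
Section 2 collects the background. Section 3 introduces the bias and studies it for group algebras and triangular Hopf algebras. Sections 4 and 5 prove the two implications of the theorem. Section 6 records some consequences.

\section{Recollections and preliminaries}

We refer to \cite{Mo} for Hopf algebras and to \cite{DGNO,EGNO} for fusion categories.

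\subsection{Conventions}
Unless otherwise stated, Hopf algebras are complex and semisimple. They are then cosemisimple and involutory. We write $e_H$ for the idempotent integral of $H$ and $\chi_H$ for its regular character.

Let $\pi:H\to Q$ be a surjective Hopf algebra map. Its spaces of left and right coinvariants have dimension $\dim H/\dim Q$. We call $\pi$ \emph{normal} if they coincide. They then form a normal Hopf subalgebra $A$, the \emph{Hopf kernel} of $\pi$, and $Q=H\qq A$. This happens if $\pi$ is \emph{cocentral}, meaning that $(\id\ot\pi)\Delta=(\id\ot\pi)\Delta^{\mathrm{op}}$; equivalently, $Q^*$ is central in $H^*$.

A fusion subcategory $\cS$ of $\Rep H$ is the category of modules over a quotient Hopf algebra $H_\cS$. As an algebra, $H_\cS=He_\cS$ for a central idempotent $e_\cS$. Dimensions in fusion categories are Frobenius--Perron dimensions.

\subsection{Hopf orders over valuation rings}\label{orders}
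Let $\Ow$ be a valuation ring of the ground field, with maximal ideal $\m$ and residue field $k$. A \emph{lattice} in a finite-dimensional vector space is a finitely generated $\Ow$-submodule $L$ that spans it. It is free, and its intersection with any subspace is a direct summand. We put $\overline L=L/\m L$.

A \emph{Hopf order} is a lattice $X\subset H$ stable under the Hopf algebra operations. Stability under the antipode follows from the other conditions, since the antipode is a convolution power of the identity \cite{EG1}. The dual lattice $X^\star$ is a Hopf order of $H^*$. Hopf subalgebras and quotients inherit Hopf orders by intersection and by projection.

\emph{For each prime $p$, we fix a surjective valuation $v_p:\Co^\times\to\mathbb R$, with $v_p(p)=\log p$, for which $\Co$ is spherically complete.} This is possible because the $p$-adic Mal'cev--Neumann field with value group $\mathbb R$ and residue field $\overline{\mathbb F}_p$ is spherically complete and algebraically closed \cite{Po}. It has the cardinality of the continuum, so it is isomorphic to $\Co$. Note that $\sum_pv_p(n)=\log n$ for every positive integer $n$.

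Let $\Ow_p$ be the valuation ring of $v_p$. The unit ball of any ultrametric norm on a finite-dimensional space is then a lattice \cite[2.4.4]{BGR}. Since $\Ow_p$ is henselian, idempotents lift in finite $\Ow_p$-algebras and the Krull--Schmidt theorem holds for their lattices. In the rest of this subsection, $\Ow=\Ow_p$.

A Hopf order $X$ is a Frobenius algebra \cite{La,Pa}. More precisely, if $\Lambda=ae_H$ generates the integrals of $X$, then
\begin{equation}\label{frob}
\begin{gathered}
\lambda=a^{-1}\chi_H \text{ generates the integrals of } X^\star,\\
\text{and the form } (x,y)\mapsto\lambda(xy) \text{ is perfect on } X.
\end{gathered}
\end{equation}

\begin{lemma}\label{cleft}
Let $\pi:H\to Q$ be a surjective Hopf algebra map and $X$ a Hopf order of $H$. There is a convolution invertible right $\pi(X)$-comodule map $\gamma:\pi(X)\to X$ with $\gamma(1)=1$.
\end{lemma}

\begin{proof}
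Surjections of finite-dimensional Hopf algebras over a field are cleft \cite{Sc}, so such a map exists modulo $\m$. It lifts to a comodule map because $\pi(X)$ is a free $\pi(X)^\star$-module. The lift is convolution invertible by Nakayama's lemma, and we multiply it by $\gamma(1)^{-1}$.
\end{proof}

\begin{lemma}\label{free}
Let $C$ be a commutative Hopf order, $\Lambda$ a generator of its integrals, and $C_0$ the local factor of $C$ on which $\varepsilon\neq0$. Let $L$ be a $C_0$-lattice of rank $r\cdot\rk C_0$. If $\dim_k\Lambda\overline L\geq r$, then $L$ is free over $C_0$.
\end{lemma}

\begin{proof}
The local Frobenius algebra $\overline{C_0}$ has socle $k\Lambda$. Choose $m_1,\dots,m_r\in L$ such that the $\Lambda m_i$ are independent in $\overline L$. The reduction of the resulting map $C_0^r\to L$ is injective on the socle, hence injective. The ranks agree, so the map is bijective.
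\end{proof}

\subsection{Braided fusion categories}\label{braided}
We write $\cS'$ for the M\"uger centralizer of $\cS$, and $\cS_\ad$ and $\cS_\pt$ for its adjoint and largest pointed subcategories. The following facts can be found in \cite[Sections 3 and 4]{DGNO}.

Fusion subcategories of a braided fusion category $\cC$ satisfy
\begin{equation}\label{product}
\dim(\cS\vee\cT)\dim(\cS\cap\cT)=\dim\cS\dim\cT.
\end{equation}
Suppose that $\cC$ is non-degenerate. Then $\cS''=\cS$ and $\dim\cS\dim\cS'=\dim\cC$. Moreover, $\cS_\ad\subseteq\cT$ implies $(\cT')_\ad\subseteq\cS'$. Applying this along the adjoint series of $\cS$, we get:
\begin{equation}\label{nilp}
\text{if $\cS$ and $\cS'$ are nilpotent, then $\cC$ is nilpotent.}
\end{equation}
If $\cE=\Rep G$ is a Tannakian subcategory of $\cC$, the de-equivariantization $(\cE')_G$ is the category of $\Co^G$-modules in $\cE'$. It is a non-degenerate braided fusion category with an action of $G$. Its $G$-stable fusion subcategories $\cT$ correspond to the fusion subcategories $\cT^G$ between $\cE$ and $\cE'$. This correspondence respects centralizers, and $\dim\cT^G=|G|\dim\cT$.

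The class of weakly group-theoretical categories is closed under centers, quotients, graded extensions, and equivariantizations \cite[Proposition 4.1]{ENO}.

\begin{theorem}[{Natale \cite[Theorem 1.1]{Na}}]\label{natale}
Let $\cF=\Rep G$ be a maximal Tannakian subcategory of an integral weakly group-theoretical braided fusion category. Then $(\cF')_G$ is pointed.
\end{theorem}

\subsection{Quasitriangular Hopf algebras}
The Drinfeld double $D=H^{*\mathrm{cop}}\bowtie H$ has the $R$-matrix $R=\sum_ib_i\ot b^i$, where $\{b_i\}$ and $\{b^i\}$ are dual bases of $H$ and $H^*$. The category $\Rep D=\cZ(\Rep H)$ is non-degenerate. If $X$ is a Hopf order of $H$, then $X^\star\ot X$ is a Hopf order of $D$ whose tensor square contains $R^{\pm1}$. The orthogonality relations for the $S$-matrix \cite[Section 2]{Mu} give, for each fusion subcategory $\cS$,
\begin{equation}\label{drinfeld}
(\chi_{D_\cS}\ot\id)(R_{21}R)=(\dim\cS)\,e_{\cS'}.
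\end{equation}

Let now $(Q,R)$ be triangular. The legs of $R$ span a Hopf subalgebra $Q_{\min}$, and $\varphi\mapsto(\varphi\ot\id)(R)$ is an isomorphism $Q_{\min}^{*\mathrm{cop}}\to Q_{\min}$ \cite{Ra}. The Drinfeld element $u\in Q_{\min}$ is a central group-like element of $Q$ with $u^2=1$. The category $\Rep Q$ is Tannakian if and only if $u=1$ \cite{EG2}. For a twist $J$, the Hopf algebra $Q_J$ has coproduct $J\Delta(\cdot)J^{-1}$ and $R$-matrix $J_{21}RJ^{-1}$.

\section{Framework of the proof: the bias of a model}

\subsection{Definition and first properties}
A \emph{model} of $H$ is a family $X=(X_p)_p$, indexed by the primes, of Hopf orders of $H$ over the rings $\Ow_p$. An integral Hopf order gives a model by extension of scalars. We say that $X$ \emph{contains} an $R$-matrix $R$ if $R\in X_p\ot X_p$ for all $p$.

The \emph{height} of a vector $x\neq0$ with respect to an $\Ow_p$-lattice $L$ is $h_p(x)=v_p(a)$, where $L\cap\Co x=\Ow_pax$. A linear map carrying one lattice into another does not increase heights. For a family of lattices we put $h=\sum_ph_p$. For a model $X$, define
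$$c_p(X)=h_p(e_H),\qquad c(X)=\sum_pc_p(X),\qquad \beta(X)=c(X)-\tfrac12\log\dim H.$$
We call $\beta(X)$ the \emph{bias} of $X$. Since $e_{H^*}=\chi_H/\dim H$, Equation \eqref{frob} gives Larson's formula $c_p(X)+c_p(X^\star)=v_p(\dim H)$. Both terms are non-negative. Thus the sum defining $c(X)$ is finite, and
\begin{equation}\label{dual}
\beta(X^\star)=-\beta(X).
\end{equation}

Once $X$ is fixed, Hopf subalgebras $F$ and quotients $Q$ of $H$ carry the induced models, and we write $\beta(F)$ and $\beta(Q)$. We abbreviate $\beta(H_\cS)$ to $\beta(\cS)$, and $\beta(\Co S)$ to $\beta(S)$ when $S$ is a group. The same conventions apply to $c$.

\begin{lemma}\label{basic}
Let $X$ be a model of $H$, and $\pi:H\to Q=He$ a surjective Hopf algebra map, with $e$ a central idempotent.
\begin{enumerate}
\item[(i)] We have $X_p\cap He=aX_pe$, where $v_p(a)=h_p(e)=c_p(H)-c_p(Q)$.
\item[(ii)] If $\pi$ is normal with Hopf kernel $A$, then $\beta(H)=\beta(A)+\beta(Q)$.
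\item[(iii)] In that case, $\beta(F)\geq\beta(F\cap A)+\beta(\pi(F))$ for every Hopf subalgebra $F$ of $H$. Here $\pi(F)$ has the model induced from $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1e_H$ and $a_2e_Q$ generate the integrals of $X_p$ and $X_pe$. By \eqref{frob}, the lattice $X_p\cap He$ is dual to $X_pe$ for the form $a_1^{-1}\chi_Q(xy)$, whereas $X_pe$ is self-dual for $a_2^{-1}\chi_Q(xy)$. This gives (i) with $a=a_1/a_2$. If $\pi$ is normal, then $e=e_A$, and (ii) follows.

For (iii), apply (ii) to $\pi|_F$, which is normal with Hopf kernel $F\cap A$. The order $\pi(X_p\cap F)$ is contained in $\pi(X_p)\cap\pi(F)$, and enlarging a model can only decrease its bias.
\end{proof}

\begin{lemma}\label{lattice}
Let $H$ be quasitriangular, with a model. The fusion subcategories of $\Rep H$ of maximal bias are closed under $\cap$ and $\vee$.
\end{lemma}

\begin{proof}
The projection $H_{\cS\vee\cT}\to H_\cT$ sends $e_\cS$ to $e_{\cS\cap\cT}$. Hence $c(\cS\vee\cT)-c(\cS)\geq c(\cT)-c(\cS\cap\cT)$ by Lemma \ref{basic}(i). With \eqref{product}, this gives $\beta(\cS\vee\cT)+\beta(\cS\cap\cT)\geq\beta(\cS)+\beta(\cT)$.
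\end{proof}

\subsection{Group algebras}
We denote by $\Fit(G)$ the largest nilpotent normal subgroup of $G$.

\begin{lemma}\label{groups}
Let $X$ be a model of $\Co G$.
\begin{enumerate}
\item[(i)] For every subgroup $S$, we have $\beta(S)\geq\beta(S\cap\Fit(G))+\frac12\log[S:S\cap\Fit(G)]$.
\item[(ii)] There is a largest subgroup of minimal bias, and it is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements of $G$ are characters of the finite $\Ow_p$-algebra $X_p^\star$, so they lie in $X_p$. Those congruent to $1$ modulo $\m X_p$ form a normal subgroup $G^0$. It is a $p$-group. Indeed, if $g\in G^0$ has order $n$ prime to $p$, then $1+g+\dots+g^{n-1}$ is invertible, so $g=1$.

The commutative algebra $X_p^\star$ is a product of local rings. Their identities are the characteristic functions of the cosets of $G^0$. Hence the image of $X_p$ in $\Co[G/G^0]$ is the group ring, and the same holds in $\Co[G/\Fit(G)]$. The group rings of a group $S$ form a model of bias $\frac12\log|S|$. Now use Lemma \ref{basic}(iii).

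(ii) Choose $S$ of largest order among the subgroups of minimal bias. If $S_1$ also has minimal bias and normalizes $S$, Lemma \ref{basic} gives
$$\beta(SS_1)+\beta(S\cap S_1)\leq\beta(S)+\beta(S_1).$$
Thus $SS_1$ has minimal bias, and $S_1\subseteq S$.

By (i), $S\subseteq\Fit(G)$, so there is a chain $S=G_0\lhd G_1\lhd\dots\lhd G_r=G$. Suppose that $S\lhd G_i$ and $g\in G_{i+1}$. Then $gSg^{-1}$ lies in $G_i$, so it normalizes $S$. It has minimal bias because $g$ is a unit of every $X_p$. Hence it equals $S$. By induction $S$ is normal in $G$, and therefore it contains every subgroup of minimal bias.
\end{proof}

\subsection{Triangular Hopf algebras}
We next show that the symmetric fiber functor of a Tannakian category can be realized over $\Ow_p$.

\begin{lemma}\label{untwist}
Let $(Q,R)$ be triangular with $u=1$, and let $X$ be a Hopf order of $Q$ over $\Ow_p$ with $R\in X\ot X$. There is a twist $J$ such that $J^{\pm1}\in X\ot X$ and $J_{21}RJ^{-1}=1$.
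\end{lemma}

\begin{proof}
Write $\Rep Q\simeq\Rep G$, and let $C$ be the $Q$-module algebra corresponding to $\Co^G$. It has dimension $n=\dim Q$, has no non-trivial $Q$-stable ideals, and satisfies $ab=\sum(R^{(2)}b)(R^{(1)}a)$. By the last property, stable left ideals are two-sided. Thus $C$ is a simple $C\#Q$-module, and $C\#Q\simeq\End(C)$.

Step 1. We construct an order in $C$. Fix a submultiplicative ultrametric norm $\|\cdot\|$ on $C$. For a finitely generated $X$-submodule $U\subset C$, put $\varrho(U)=\lim_m\|U^m\|^{1/m}$, where the norm of a set is the supremum of the norms of its elements. Since $R\in X\ot X$, any two such submodules satisfy $UU'=U'U$. Therefore
$$\varrho(UU')\leq\varrho(U)\varrho(U'),\qquad \varrho(U+U')=\max\{\varrho(U),\varrho(U')\}.$$
It follows that $|a|=\varrho(Xa)$ is a submultiplicative ultrametric seminorm, with $|1|=1$ and $|xa|\leq|a|$ for $x\in X$. Its kernel is a proper $Q$-stable ideal, so it is a norm. Its unit ball $C^\circ$ is an $X$-stable order.

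Step 2. We prove that $C^\circ\#X=\End(C^\circ)$. If $(Xa)^m\subseteq\m C^\circ$, then $|a|^m=\varrho((Xa)^m)<1$, so $a\in\m C^\circ$. Thus $\overline{C^\circ}$ has no non-zero nilpotent $\overline X$-stable ideals. By a theorem of Skryabin \cite{Sk}, a finite-dimensional module algebra with this property is a direct product of module algebras without non-trivial stable ideals.

Central idempotents of $\overline{C^\circ}\#\overline X$ lift to central idempotents of $C^\circ\#X$, which is an order in a matrix algebra. So there is only one factor. As before, $\overline{C^\circ}$ is then a simple $\overline{C^\circ}\#\overline X$-module. Burnside's theorem and Nakayama's lemma prove the claim.

Step 3. By Step 2, $(C^\circ)^n\simeq X^n$ as $X$-modules, so $C^\circ\simeq X$. By \eqref{frob}, the dual lattice of $C^\circ$ is a free right $X$-module on one generator $\xi$. The scalar $\xi(1)$ is a unit, and we normalize it to $1$. Define $J\in X\ot X$ by
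$$\xi(ab)=(\xi\ot\xi)\big(J(a\ot b)\big).$$
Associativity and the unit axiom of $C$ are the twist equations for $J$. The commutation rule in $C$ gives $J=J_{21}R$.

It remains to invert $J$. Dualizing Step 2 over $C^\circ$ shows that the Galois map $C^\circ\ot C^\circ\to\Hom(X,C^\circ)$, $a\ot b\mapsto(x\mapsto a(xb))$, is bijective. Its transpose is the map $y\ot x\mapsto J\Delta(y)(1\ot x)$ of $X\ot X$. Hence $J$ is a unit of $X\ot X$.
\end{proof}

\begin{proposition}\label{triangular}
Let $(Q,R)$ be triangular, with a model containing $R$.
\begin{enumerate}
\item[(i)] We have $\beta(Q_{\min})\leq0$.
\item[(ii)] Suppose that $\Rep Q=\Rep G$ is Tannakian. There are a model of $\Co G$ and a subgroup $M$ such that $|M|=\dim Q_{\min}$ and $\beta(M)=\beta(Q_{\min})$. For every normal subgroup $G_1$, the subcategory $\Rep(G/G_1)$ of $\Rep Q$ has bias $\beta(G)-\beta(G_1)$.
\end{enumerate}
\end{proposition}

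\begin{proof}
(i) The isomorphism $Q_{\min}^{*\mathrm{cop}}\to Q_{\min}$ carries the dual model into the model. By \eqref{dual}, $\beta(Q_{\min})\leq-\beta(Q_{\min})$.

(ii) Apply Lemma \ref{untwist} to $Q_{\min}$ at each prime $p$, obtaining twists $J_p$. Symmetric fiber functors are unique up to isomorphism. So there are a single twist $J$ and units $x_p\in Q_{\min}$ with $J=(x_p\ot x_p)J_p\Delta(x_p)^{-1}$. Then $Q_J\simeq\Co G$ and $(Q_{\min})_J=\Co M$ for a subgroup $M$. The orders $x_pX_px_p^{-1}$ form a model of $Q_J$. Conjugation by $x_p$ fixes $e_{Q_{\min}}$ and all central idempotents of $Q$, so the biases in question are unchanged. The last formula follows from Lemma \ref{basic}(ii).
\end{proof}

\section{Admissible pairs arising from Hopf orders}

\subsection{Statement}
This section is devoted to the following result, which gives the implication (i)$\Rightarrow$(ii) of the theorem in the introduction.

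\begin{theorem}\label{main1}
A weakly group-theoretical Hopf algebra that has a model has an admissible pair.
\end{theorem}

Fix such a Hopf algebra $H$ and a model $X$. We give its double $D$ the model $X^\star\ot X$, which contains $R$. Since $e_D=e_{H^*}\ot e_H$, Equation \eqref{dual} yields $\beta(D)=0$. The image of $R$ in a quotient of $D$ is again denoted by $R$.

\subsection{The subcategories of maximal bias}

\begin{lemma}\label{selfdual}
Every fusion subcategory $\cS$ of $\Rep D$ satisfies $\beta(\cS')=\beta(\cS)$.
\end{lemma}

\begin{proof}
By \eqref{frob}, the functional $a^{-1}\chi_{D_\cS}$ is integral at $p$ when $v_p(a)=c_p(\cS)$. Then \eqref{drinfeld} and Lemma \ref{basic}(i) give
$$c(D)-c(\cS')=h(e_{\cS'})\leq\log\dim\cS-c(\cS).$$
Since $c(D)=\frac12\log\dim\cS+\frac12\log\dim\cS'$, this says that $\beta(\cS)\leq\beta(\cS')$. Exchange $\cS$ and $\cS'$ to conclude.
\end{proof}

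By Lemma \ref{lattice}, there is a smallest fusion subcategory $\cE$ of maximal bias. Its centralizer has maximal bias too. Hence $\cE\subseteq\cE'$, and $D_\cE$ is triangular.

\begin{proposition}\label{bottom}
The $R$-matrix of $D_\cE$ is $1\ot1$. Thus $D_\cE=\Co G$ for a finite group $G$. Every non-trivial subgroup of $G$ has positive bias.
\end{proposition}

\begin{proof}
Put $Q=D_\cE$ and $U=\Co\langle u\rangle$. The category $\Rep(Q\qq U)=\Rep G$ is Tannakian. Apply Proposition \ref{triangular}(ii) to $Q\qq U$, obtaining a model of $\Co G$ and a subgroup $M$. The image of $Q_{\min}$ is $(Q\qq U)_{\min}$. So Lemma \ref{basic}(iii) and Proposition \ref{triangular}(i) give
$$\beta(U)+\beta(M)\leq\beta(Q_{\min})\leq0.$$
Let $G_1$ be the largest subgroup of minimal bias, which is normal. Then
$$\beta(\Rep(G/G_1))=\beta(\cE)-\beta(U)-\beta(G_1)\geq\beta(\cE)-\beta(U)-\beta(M)\geq\beta(\cE).$$
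The choice of $\cE$ forces $\Rep(G/G_1)=\cE$, that is, $u=1$ and $G_1=1$. Consequently, all non-trivial subgroups have positive bias. As $\beta(M)\leq0$, we get $M=1$ and $Q_{\min}=\Co$. In particular no twisting took place, and the model of $\Co G$ is that of $Q$.
\end{proof}

\subsection{Nilpotency of the middle category}
Set $\cN=(\cE')_G$. Our goal is to show that $\cN$ is pointed. The next proposition is the only place where we use that $H$ is weakly group-theoretical.

\begin{proposition}\label{Nnilp}
The category $\cN$ is nilpotent.
\end{proposition}

\begin{proof}
Choose a maximal Tannakian subcategory $\cF=\Rep\widetilde G$ of $\Rep D$ containing $\cE$, and put $\cT=\cF'$. By Theorem \ref{natale}, $\cT=\cD^{\widetilde G}$ for a pointed braided category $\cD$. Let $V_1$ be the abelian group of its simple objects. The embedding of $\cT$ in its center factors as
$$\cT=\cD^{\widetilde G}\subseteq\cZ(\cD)^{\widetilde G}\subseteq\cZ(\cT);$$
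see \cite[Propositions 2.9 and 2.10]{ENO}. The objects of $\cZ(\cD)$ lying over multiples of the unit form a $\widetilde G$-stable Tannakian subcategory $\Rep V_1$. Its equivariantization is a Tannakian subcategory $\Rep\Gamma\supseteq\cF$ of $\cZ(\cT)$, where $\Gamma/V_1=\widetilde G$. It is its own centralizer, because $|\Gamma|=\dim\cT$. Let $\Gamma_0$ be the kernel of $\Gamma\to G$.

We claim that $\Gamma_0$ is nilpotent. The double of $D_\cT$ has a model containing its $R$-matrix. Since the model of $D_\cT$ contains $R$, the canonical projection from this double to $D_\cT$ maps one model onto the other. Subcategories of $\cT$ therefore have the same bias in $\cZ(\cT)$ as in $\Rep D$.

Apply Proposition \ref{triangular}(ii) to $\Rep\Gamma$, and put $\Gamma_1=\Gamma_0\cap\Fit(\Gamma)$. As $V_1\subseteq\Gamma_1$, the category $\Rep(\Gamma/\Gamma_1)$ lies in $\cF$. The maximality of $\beta(\cE)$ and Lemma \ref{groups}(i) give
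$$0\geq\beta(\Rep(\Gamma/\Gamma_1))-\beta(\cE)=\beta(\Gamma_0)-\beta(\Gamma_1)\geq\tfrac12\log[\Gamma_0:\Gamma_1].$$
Hence $\Gamma_0=\Gamma_1$, as claimed.

De-equivariantize by $G$ the centralizer of $\cE$ in $\cZ(\cT)$. The resulting non-degenerate category contains the nilpotent subcategory $\Rep\Gamma_0$, which is its own centralizer. By \eqref{nilp} it is nilpotent, and so is its subcategory $\cT_G$. Finally, $\cT_G$ is also a subcategory of $\cN$, where its centralizer is $\cF_G\subseteq\cT_G$. A second use of \eqref{nilp} finishes the proof.
\end{proof}

\subsection{An integral form of the middle category}
Put $E=D_{\cE'}$ and let $\pi:E\to\Co G$ be the projection. The algebra $E$ is graded by the subspaces $E_g=\{x:(\id\ot\pi)\Delta(x)=x\ot g\}$. Set $N=E_1$ and write
$$(\id\ot\pi)(R)=\sum_{g\in G}\delta_g\ot g.$$
By the axioms of an $R$-matrix, the $\delta_g$ are orthogonal idempotents with sum $1$, and $\Delta(\delta_g)=\sum_{st=g}\delta_s\ot\delta_t$. Thus $\Sigma=\{g:\delta_g\neq0\}$ is a subgroup, and the $\delta_g$ span a Hopf subalgebra isomorphic to $\Co^\Sigma$. It lies in $N$ because $(\pi\ot\pi)(R)=1\ot1$. We do not yet know that $N$ is a Hopf subalgebra.

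Fix a prime $p$. Write $X_E$ and $X_G$ for the orders of $E$ and $\Co G$ at $p$, and put $Y=Y_p=X_E\cap N$. Choose $\gamma:X_G\to X_E$ as in Lemma \ref{cleft}. Each $\gamma(g)$ is a unit of $X_E$ of degree $g$.

The objects of $\cN$ are the $G$-graded $E$-modules $M$. The functor $M\mapsto M_1$ identifies $\cN$ with $\Rep N$ as a linear category, preserving dimensions. Under it, the canonical functor $\cE'\to\cN$ becomes restriction, and $G$ acts through conjugation by the units $\gamma(g)$. For a fusion subcategory $\cT$ of $\cN$, let $e_\cT\in N$ be the corresponding central idempotent and put $Y_\cT=Ye_\cT$.

\begin{lemma}\label{form}
With this notation:
\begin{enumerate}
\item[(i)] There is an algebra map $\Delta_N:N\to N\ot N$, with $\Delta_N(Y)\subseteq Y\ot Y$, that induces the tensor product of $\cN$ on isomorphism classes.
\item[(ii)] The category of finitely generated $Y$-modules has an $\Ow_p$-bilinear braided monoidal structure $\odot$, right exact in each variable, which becomes that of $\cN$ over $\Co$. Its unit is the trivial module $\Ow_p$. Lattices are closed under $\odot$ and have dual objects, which are lattices.
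\item[(iii)] If $\cT$ is $G$-stable, then $e_\cT=e_{\cT^G}$ and $Y_\cT=X_Ee_\cT\cap N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ and $M'$ be graded $E$-modules, the gradings encoding right actions of $\Co^G$. The left action on $M'$ is obtained from the braiding: $a\cdot m=\sum_s(\delta_sm)\cdot(s^{-1}a)$, where $G$ acts on $\Co^G$ by left translation. So $\delta_sM'_1$ has degree $s$ for the left action. The product $M\ot_{\Co^G}M'$ is isomorphic to the submodule of $M\ot M'$ on which the two middle actions agree. Its component of degree $1$ is
\begin{equation}\label{tensor}
\bigoplus_{s\in\Sigma}M_s\ot\delta_sM'_1=T(M_1\ot M'_1),\qquad\text{where } T=\sum_{s\in\Sigma}\gamma(s)\ot\delta_s.
\end{equation}
The element $T=(\gamma\pi\ot\id)(R_{21})$ is a unit of $X_E\ot X_E$; its inverse is obtained from the convolution inverse of $\gamma$. Taking $M=M'=E$ shows that $\Delta_N(x)=T^{-1}\Delta(x)T$ lies in $N\ot N$ for $x\in N$. This map has the required properties.

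(ii) The order $C=X_G^\star$ is a commutative algebra in the braided category of $X_E$-modules, and it centralizes all objects. Hence the $C$-modules in this category form a braided monoidal category under $\ot_C$. They are the relative Hopf modules of the cleft extension $Y\subseteq X_E$. By \cite{DT}, taking coinvariants is an equivalence with $Y$-modules, and a module $M$ with coinvariants $L$ is isomorphic to $X_G\ot L$ as a $C$-module. If $L$ is a lattice, then $M$ is free of finite rank over $C$. Such modules are closed under $\ot_C$, and $\Hom_C(M,C)$ is a dual of $M$.

(iii) The idempotent $e_\cT$ commutes with every $\gamma(g)$, so it is central in $E$. It acts as the identity exactly on the modules whose restriction lies in $\cT$. The last equality follows from the bijection $Y\ot X_G\to X_E$, $y\ot b\mapsto y\gamma(b)$.
\end{proof}

Let $e_0=e_{\Vect}$ be the idempotent of the trivial $N$-module. Letting $p$ vary, define
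$$\beta_N(\cT)=h(e_0)-\tfrac12\log\dim\cT,$$
where the height is taken with respect to the lattices $Y_pe_\cT$. If $\cT$ is pointed, with group of simple objects $Z$, then $Ne_\cT=\Co^Z$ and $\Delta_N$ induces its usual coproduct. In this case the $Y_pe_\cT$ form a model of $\Co^Z$, of bias $\beta_N(\cT)$.

\begin{lemma}\label{semistable}
We have $\beta_N(\cN)=0$, and $\beta_N(\cT)\leq0$ whenever $\cT$ is $G$-stable or pointed.
\end{lemma}

\begin{proof}
For $G$-stable $\cT$, Lemmas \ref{form}(iii) and \ref{basic}(i) give $\beta_N(\cT)=\beta(\cT^G)-\beta(\cE)$. This is non-positive, and vanishes for $\cT=\cN$.

By Lemma \ref{lattice}, applied to the cocommutative Hopf algebra $Ne_{\cN_\pt}$, there is a largest pointed subcategory on which $\beta_N$ attains its maximum among pointed subcategories. It is $G$-stable, because conjugation by $\gamma(g)$ preserves $Y$. So this maximum is non-positive.
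\end{proof}

\begin{lemma}\label{block}
There is a central idempotent $b\in Y$ such that $\varepsilon(b)=1$ and $Yb$ is a local ring.
\end{lemma}

\begin{proof}
We prove this for $Y_\cT$, where $\cT$ runs through the adjoint series of $\cN$. Its terms are $G$-stable, and it ends in $\Vect$ by Proposition \ref{Nnilp}. The case $\cT=\Vect$ is trivial. Assume the assertion for $\cT_\ad$.

Let $U$ be the universal grading group of $\cT$. The idempotents of the homogeneous components span a central subalgebra $\Co^U$ of $Ne_\cT$. By Lemma \ref{form}(i), $C=Y_\cT\cap\Co^U$ is a Hopf order of $\Co^U$. Its integrals are generated by $\Lambda=ae_{\cT_\ad}$, where $v_p(a)$ is the height of $e_{\cT_\ad}$ in $Y_\cT$. Lemmas \ref{basic}(i) and \ref{form}(iii) give $\Lambda Y_\cT=Y_\cT\cap Ne_{\cT_\ad}$. Hence $\Lambda\overline{Y_\cT}$ has dimension $\dim\cT_\ad$.

Let $C_0=Cf$ be the local factor of $C$ with $\varepsilon(f)=1$, and $I$ its augmentation ideal. All components of the grading have dimension $\dim\cT_\ad$, so $Y_\cT f$ has rank $\dim\cT_\ad\cdot\rk C_0$. By Lemma \ref{free}, it is free over $C_0$. Comparing ranks, we get $Y_\cT f/IY_\cT=Y_{\cT_\ad}$.

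The ideal $I$ is central and lies in the radical of $C_0$. Lift the given idempotent of $Y_{\cT_\ad}$ to an idempotent $b\in Y_\cT f$. The $C_0$-modules $bY_\cT(f-b)$ and $(f-b)Y_\cT b$ vanish modulo $I$, so they vanish by Nakayama's lemma. Thus $b$ is central. The ring $Y_\cT b$ is local because it is local modulo $I$.
\end{proof}

\begin{proposition}\label{pointed}
The category $\cN$ is pointed.
\end{proposition}

\begin{proof}
Keep $p$ fixed and let $b$ be as in Lemma \ref{block}. The $Nb$-modules are those whose lattices have only trivial composition factors modulo $\m$. By Lemma \ref{form}(i), they form a fusion subcategory $\cU$. We first show that $\cU$ is pointed.

Suppose not. As $\cU$ is nilpotent, it has a simple object $W$ of dimension $d>1$ such that $W\ot W^*$ is a sum of invertible objects. These occur with multiplicity one and form a group $Z$ of order $d^2$. Let $C$ be the image of $Y$ in $\Co^Z$. It is a local Hopf order, so all elements of $Z$ are congruent to $1$ in $C^\star$. As in the proof of Lemma \ref{groups}(i), $Z$ is a $p$-group. By Lemma \ref{semistable}, the height of $e_0$ in $C$ is at most $\log d=v_p(d)$. Hence $de_0\in C$.

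Choose a $Y$-lattice $L\subset W$, with dual $L^\vee$, and consider the $C$-lattice $P=L\odot L^\vee$ of rank $d^2$. We have the coevaluation $\iota:\Ow_p\to P$, and the map $\tau:P\to\Ow_p$ given by the braiding followed by the evaluation. By the duality axioms, neither vanishes modulo $\m$. The scalar $\tau\iota$ is $d$ times a root of unity, coming from the ribbon twist of $W$. So $\iota\tau$ is the action of $de_0$, up to a unit, and this action is non-zero on $\overline P$.

Lemma \ref{free} now gives $P\simeq C$. Therefore
$$\End_Y(\overline L)\simeq\Hom_Y(\Ow_p,\overline L\odot L^\vee)=\Hom_Y(\Ow_p,\overline P)$$
is one-dimensional. But $\overline L$ has a trivial quotient and a trivial submodule, so it has an endomorphism of rank one. This contradicts $d>1$.

Thus $\cU\subseteq\cN_\pt$. The ring $Yb$ is then a direct factor of both $Y$ and $Y_{\cN_\pt}$, so $e_0$ has the same height in these two orders. This holds for every $p$. Consequently,
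$$0\geq\beta_N(\cN_\pt)=\beta_N(\cN)+\tfrac12\log\frac{\dim\cN}{\dim\cN_\pt}.$$
Since $\beta_N(\cN)=0$, we obtain $\cN=\cN_\pt$.
\end{proof}

\subsection{Construction of the pair}
Let $V$ be the abelian group of simple objects of $\cN$, so that $N=\Co^V$ as an algebra.

\begin{proposition}\label{cocentral}
We have $(\id\ot\pi)(R)=1\ot1$ and $(\pi\ot\id)(R)=1\ot1$. The map $\pi$ is cocentral, and its Hopf kernel $N$ is commutative and cocommutative.
\end{proposition}

\begin{proof}
The idempotent $\delta_1$ is the characteristic function of a subset $V_0\subseteq V$. By \eqref{tensor} and the formula for $\Delta(\delta_1)$, this subset is closed under products, so it is a subgroup. Since $E$ is free over both $\Co^\Sigma$ and $N$, computing $\dim E\delta_1$ gives $[V:V_0]=|\Sigma|$. Apply Lemma \ref{basic}(i) to $\Co^V\to\Co^{V_0}$ and use Lemma \ref{semistable}. We obtain
$$h(\delta_1)\geq\tfrac12\log|V|-\tfrac12\log|V_0|=\tfrac12\log|\Sigma|.$$

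On the other hand, $\sum_s\delta_s\ot s$ is integral at every prime. So the embedding $\Co^\Sigma\to E$ carries the dual of the model of $\Co\Sigma\subseteq\Co G$ into the model of $E$. It sends the idempotent integral to $\delta_1$. By \eqref{dual},
$$h(\delta_1)\leq\tfrac12\log|\Sigma|-\beta(\Sigma).$$
Hence $\beta(\Sigma)\leq0$, and $\Sigma=1$ by Proposition \ref{bottom}.

This is the first equality. The second follows because $\cE$ centralizes $\cE'$. Applying $\id\ot\pi$ to $R\Delta(x)=\Delta^{\mathrm{op}}(x)R$ shows that $\pi$ is cocentral. Finally $T=1\ot1$, so $\Delta_N=\Delta$ and $N=\Co^V$ as a Hopf algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\phi:D\to E$ be the projection, and put
$$H_1=\phi(H),\qquad H_2=\pi(H_1),\qquad K_1=\phi(H^{*\mathrm{cop}}),\qquad K_2=\pi(K_1).$$
Dualizing the surjections $H^{*\mathrm{cop}}\to K_1\to K_2$, we obtain Hopf subalgebras $A\subseteq B$ of $H$, with $\dim A=\dim K_2$ and $\dim B=\dim K_1$. They are spanned by the first legs of $(\id\ot\pi\phi)(R)$ and $(\id\ot\phi)(R)$, respectively. The maps $H_1\to H_2$ and $K_1\to K_2$ are cocentral. In particular, $A$ is central in $B$.

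The equalities in Proposition \ref{cocentral} say that $\phi$ restricts to the counit on $A$, and that $\pi\phi$ restricts to the counit on $B$. So $A$ lies in both spaces of coinvariants of $H\to H_1$, and $B$ in both of $H\to H_2$. Thus
$$\dim A\dim H_1\leq\dim H,\qquad \dim B\dim H_2\leq\dim H.$$
However, $E=K_1H_1$ and $\Co G=K_2H_2$, so
$$(\dim H)^2=\dim\cE'\dim\cE\leq\dim B\dim H_1\dim A\dim H_2.$$
All these inequalities are therefore equalities. It follows that $H\to H_1$ and $H\to H_2$ are normal, with Hopf kernels $A$ and $B$. Finally, $B\qq A\simeq\phi(B)$ is a Hopf subalgebra of $N$, so it is the group algebra of an abelian group.
\end{proof}

\section{Hopf orders arising from admissible pairs}

\subsection{Statement}
We now prove the converse implication.

\begin{theorem}\label{main2}
A semisimple Hopf algebra with an admissible pair admits an integral Hopf order and is weakly group-theoretical.
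\end{theorem}

Fix an admissible pair $A\subseteq B$ of $H$, with $B\qq A=\Co V$. Then
$$A^\circ=(H\qq B)^*\ \subseteq\ B^\circ=(H\qq A)^*$$
is an admissible pair of $H^*$, with $B^\circ\qq A^\circ=\Co\widehat V$. The evaluation pairing between $B^\circ$ and $B$ factors through that between $\Co\widehat V$ and $\Co V$.

By \c Stefan's theorem \cite{St}, there are only finitely many semisimple Hopf algebras of each dimension. In particular, $H$ is defined over $\Qb$. So are $A$ and $B$, being sums of simple subcoalgebras. In the next three subsections we work over $\Qb$, and $\Ow$ is a valuation ring of $\Qb$ of residue characteristic $p$. We fix a primitive $p$-th root of unity $\zeta$ and an element $\rho$ with $\rho^2=\zeta-1$.

\subsection{Lattices in Heisenberg representations}
A \emph{Heisenberg structure} on a vector space $M$ is a grading of $\End(M)$ by a finite abelian group $P$ in which each component is spanned by an invertible element. Commutators of homogeneous elements define a non-degenerate alternating pairing on $P$. A tensor product of spaces with Heisenberg structures has one as well.

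\begin{lemma}\label{heis}
To each Heisenberg structure on $M$ one can attach an $\Ow$-lattice in $M$, defined up to a scalar, compatibly with isomorphisms and tensor products.
\end{lemma}

\begin{proof}
Write $P[n]$ for the $n$-torsion of $P$, and set
$$P_+=\sum_{j\geq0}p^jP[p^{2j}],\qquad P_0=\sum_{j\geq0}p^jP[p^{2j+1}].$$
These constructions commute with direct sums. The group $P$ is an orthogonal sum of planes $(\Z/n)^2$, with $n$ a prime power. In such a plane, $P_+=P_0=0$ if $p\nmid n$. If $n=p^m$, then $P_+=p^{\lceil m/2\rceil}P$ and $P_0=p^{\lfloor m/2\rfloor}P=P_+^\perp$. In general, therefore, $pP_0\subseteq P_+\subseteq P_0$ and $P_+$ is orthogonal to $P_0$.

Let $\mathfrak A\subseteq\End(M)$ be the $\Ow$-algebra generated by:
\begin{enumerate}
\item the homogeneous elements of finite order;
\item the primitive idempotents $e$ of the commutative subalgebra supported on $P_+$;
\item the elements $\rho^{-1}(u-1)e$, with $e$ as in (2), $u$ homogeneous of degree in $P_0$, and $u^pe=e$.
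\end{enumerate}
It suffices to prove that $\mathfrak A$ is compatible with tensor products and has the form $\End(L)$ for a lattice $L$. Indeed, $\End(L)$ determines $L$ up to a scalar.

In a tensor product, a generator of type (3) has $e=e'\ot e''$ and $u=u'\ot u''$, where we may rescale so that $u'^pe'=e'$ and $u''^pe''=e''$. Then
$$(u-1)e=(u'-1)e'\ot u''e''+e'\ot(u''-1)e''.$$
It follows that $\mathfrak A=\mathfrak A'\ot\mathfrak A''$. So we may assume that $P=(\Z/n)^2$. If $p\nmid n$, then $\mathfrak A$ is generated by the usual clock and shift matrices, and equals $\mathrm M_n(\Ow)$.

Let $n=p^m$. Conjugation by the elements of type (1) permutes the generators and is transitive on those of type (2). Hence $\mathfrak A$ is a full matrix ring over $e\mathfrak Ae$, for a fixed $e$. For $u$ of type (1), we have $eue=0$ unless $u$ has degree in $P_0$. So $e\mathfrak Ae$ is generated by the elements of type (3) involving $e$. If $m$ is even, then $eM$ is a line and $e\mathfrak Ae=\Ow$.

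If $m$ is odd, then $\dim eM=p$. Among the operators $ue$ in (3), choose $u_1,u_2$ with $u_2u_1=\zeta u_1u_2$. Every other one is $\eta u_1^iu_2^j$, where $\eta^p=1$, or $\eta^4=1$ if $p=2$. In both cases $\eta-1\in\rho\Ow$. Thus $e\mathfrak Ae$ is generated by $x=\rho^{-1}(u_1-1)$ and $y=\rho^{-1}(u_2-1)$, acting on $eM$. They satisfy
$$yx-xy=(1+\rho x)(1+\rho y),$$
and all their eigenvalues lie in $\m$. Consequently, $e\mathfrak Ae$ is spanned by the $x^iy^j$ with $0\leq i,j<p$. Its reduction is a quotient of
$$k\langle x,y\rangle/(x^p,\ y^p,\ yx-xy-1)\simeq\mathrm M_p(k).$$
It therefore maps onto $\End(\overline L)$ for any stable lattice $L\subset eM$. By Nakayama's lemma, $e\mathfrak Ae=\End(L)$.
\end{proof}

\subsection{The pentagon operator}
The invertible operator $\Theta(y\ot z)=y_{(1)}\ot y_{(2)}z$ on $H\ot H$ satisfies the pentagon equation $\Theta_{12}\Theta_{13}\Theta_{23}=\Theta_{23}\Theta_{12}$ of Baaj and Skandalis \cite{BS}.

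\begin{proposition}\label{blocks}
There is a decomposition $H=\bigoplus_{i\in I}H_i$ into spaces with Heisenberg structures such that $\Theta$ maps each $H_i\ot H_j$ onto some $H_{i'}\ot H_{j'}$, preserving the Heisenberg structures.
\end{proposition}

\begin{proof}
For $x\in H$ and $\varphi\in H^*$, define operators on $H$ by
$$\ell_x(y)=xy,\quad r_x(y)=yx,\quad \ell_\varphi(y)=y_{(1)}\varphi(y_{(2)}),\quad r_\varphi(y)=\varphi(y_{(1)})y_{(2)}.$$
The three maps $H\ot H^*\to\End(H)$ sending $x\ot\varphi$ to $\ell_x\ell_\varphi$, to $r_x\ell_\varphi$, and to $\ell_xr_\varphi$ are bijective. This is the isomorphism $H\#H^*\simeq\End(H)$ for $H$, $H^{\mathrm{op}}$, and $H^{\mathrm{cop}}$; see \cite[Section 9.4]{Mo}. We have $[\ell_x,r_y]=[\ell_\varphi,r_\psi]=0$ and
\begin{equation}\label{comm}
\begin{aligned}
\ell_\varphi\ell_x&=\langle\varphi_{(1)},x_{(2)}\rangle\,\ell_{x_{(1)}}\ell_{\varphi_{(2)}},\\
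\ell_\varphi r_x&=\langle\varphi_{(2)},x_{(2)}\rangle\,r_{x_{(1)}}\ell_{\varphi_{(1)}},\\
r_\varphi\ell_x&=\langle\varphi_{(1)},x_{(1)}\rangle\,\ell_{x_{(2)}}r_{\varphi_{(2)}}.
\end{aligned}
\end{equation}

Step 1. We define the decomposition. The left and right coactions of $B\qq A$ give two commuting $V$-gradings on $B$, each with neutral component $A$. Since the extension is cleft, every component contains a unit. Let $e$ be a primitive idempotent of the central subalgebra $A$. Then $eB$ is a twisted group algebra of $V$ for either grading, and the two gradings have the same homogeneous lines. Call the elements of these lines, for all $e$, \emph{monomials}. Define monomials of $B^\circ$ in the same way.

For monomials $x\in B$ and $\varphi\in B^\circ$, each relation in \eqref{comm} says that two operators commute up to a root of unity. This root is $1$ if $x\in A$ or $\varphi\in A^\circ$.

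Let $\cM=\ell_B\ell_{B^\circ}$. Let $I$ be the set of pairs $i=(e,f)$ of primitive idempotents of $A$ and $A^\circ$, and put $z_i=\ell_e\ell_f$. The $z_i$ are orthogonal central idempotents of $\cM$ with sum $1$. Each $z_i\cM$ is a twisted group algebra of $V\times\widehat V$ and acts faithfully on $H_i=z_iH$. So $\dim H_i\geq|V|$. Since $\dim H=|I||V|$, equality holds and $z_i\cM=\End(H_i)$. This gives a Heisenberg structure on $H_i$, and $\cM=\bigoplus_i\End(H_i)$.

Step 2. Call an element of $\cM$ or $\cM\ot\cM$ \emph{special} if its component in each simple factor is homogeneous, possibly zero. Products of special elements are special. Let $x\in B$ and $\varphi\in B^\circ$ be monomials. Then $\ell_x$ and $\ell_\varphi$ are special.

The operators $r_x$ and $r_\varphi$ commute with all $z_i$, so they lie in $\cM$. Their components commute up to scalars with all homogeneous elements. By non-degeneracy of the commutator pairing, they are special.

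The element $(\ell\ot\ell)\Delta(x)$ is special as well. Indeed, $\Delta(x)$ is homogeneous for the left grading in its first leg and for the right grading in its second leg. So its component in each $eB\ot e'B$ is a tensor product of monomials. The same applies to $(\ell\ot\ell)\Delta(\varphi)$.

Step 3. A direct computation shows that conjugation by $\Theta$ acts as follows:
\begin{align*}
\ell_x\ot1&\mapsto(\ell\ot\ell)\Delta(x), & r_\varphi\ot1&\mapsto r_\varphi\ot1,\\
(\ell\ot\ell)\Delta(\varphi)&\mapsto1\ot\ell_\varphi, & 1\ot r_x&\mapsto1\ot r_x.
\end{align*}
By dimension, $\ell_Br_{B^\circ}=r_B\ell_{B^\circ}=\cM$. Hence the two families in the first row generate $\cM\ot1$. Since $(B^\circ\ot1)\Delta(B^\circ)=B^\circ\ot B^\circ$, the four families together generate $\cM\ot\cM$.

Thus $\cM\ot\cM$ is spanned by special elements whose conjugates are special. It follows that conjugation by $\Theta$ permutes the simple factors of $\cM\ot\cM$. Every homogeneous line in a factor contains a non-zero component of one of these spanning elements. So homogeneous lines are carried to homogeneous lines.
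\end{proof}

\subsection{Construction of the order}

\begin{proposition}\label{invariant}
There is an $\Ow$-lattice $L\subset H$ with $\Theta(L\ot L)=L\ot L$.
\end{proposition}

\begin{proof}
Choose lattices $L_i\subset H_i$ as in Lemma \ref{heis}. By Proposition \ref{blocks},
$$\Theta(L_i\ot L_j)=p^{w(i,j)}L_{i'}\ot L_{j'}$$
for rational numbers $w(i,j)$. It suffices to find $\alpha_i\in\Q$ with
\begin{equation}\label{cobound}
w(i,j)=\alpha_{i'}+\alpha_{j'}-\alpha_i-\alpha_j,
\end{equation}
for then $L=\bigoplus_ip^{\alpha_i}L_i$ is as required. This linear system has rational coefficients, so it is enough to solve it over $\Co$.

Let $w$ also denote the operator acting as $w(i,j)$ on $H_i\ot H_j$. Choose a common denominator $m$ of its eigenvalues, and put $\Theta_t=\Theta\circ t^{mw}$ for $t\in\Co^\times$. Apply both sides of the pentagon equation for $\Theta$ to a product of three lattices $L_i$. The sums of the values of $w$ arising on the two sides must agree. Hence every $\Theta_t$ satisfies the pentagon equation.

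By Davydov's theorem \cite{Da} (see also \cite{Mi}), an invertible solution of this equation on a finite-dimensional space has the form $y\ot z\mapsto y_{(0)}\ot y_{(1)}z$, for a Hopf module structure over some finite-dimensional Hopf algebra. Let $H(t)$ be such a Hopf algebra for $\Theta_t$, and put $n=\dim H$. Hopf modules are free, so $\dim H(t)\leq n$.

The second legs of $\Theta$ span the $n$-dimensional algebra $\ell_H$. For $t$ near $1$, those of $\Theta_t$ span a space of dimension at least $n$. Thus $\dim H(t)=n$, and $\Theta_t$ is isomorphic to the pentagon operator of $H(t)$. The span of its second legs is an algebra isomorphic to $H(t)$. It varies continuously with $t$, so it is semisimple for $t$ near $1$.

By \c Stefan's theorem, infinitely many $\Theta_t$ then lie in one orbit of $\mathrm{GL}(H)$. Orbits are locally closed, so all but finitely many do. At such a value of $t$, the derivative of $\Theta_t$ is tangent to the orbit. This means that
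$$w=\Theta_t^{-1}(a\ot1+1\ot a)\Theta_t-(a\ot1+1\ot a)$$
for some $a\in\End(H)$. Take the trace of the diagonal block on $H_i\ot H_j$. We obtain \eqref{cobound} with $\alpha_i=\operatorname{Tr}(z_ia)/|V|$.
\end{proof}

With $L$ as above, set $X=\{x\in H:\ell_x(L)\subseteq L\}$. This is an $\Ow$-order in the algebra $H$, so $\varepsilon(X)\subseteq\Ow$. For $x\in X$, the operator $(\ell\ot\ell)\Delta(x)=\Theta(\ell_x\ot1)\Theta^{-1}$ preserves $L\ot L$. Since $\ell_X$ is a direct summand of $\End(L)$, this gives $\Delta(x)\in X\ot X$. Therefore $X$ is a Hopf order over $\Ow$.

It remains to pass to a number ring. Take a form of $H$ over a number field $K$ and any $\Ow_K$-lattice in it. This lattice is a Hopf order at all but finitely many primes of $K$. Above each exceptional prime, choose a valuation ring of $\Qb$ and construct a Hopf order as above. These finitely many orders are defined over a finite Galois extension $K'/K$. Their Galois conjugates provide Hopf orders at all primes of $K'$ above the exceptional ones. Modifying the lattice at those primes, we obtain a Hopf order over $\Ow_{K'}$.

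This proves the first assertion of Theorem \ref{main2}. \qed

\subsection{The Drinfeld double}
We return to complex coefficients and prove the second assertion. View modules over the double $D$ as Yetter--Drinfeld modules. Let $\cS$ consist of those on which $A$ and $A^\circ$ act trivially, and $\cE$ of those on which $B$ and $B^\circ$ act trivially. The coaction has coefficients in $B$ on $\cS$, and in $A$ on $\cE$. So $R$ acts trivially on $M\ot M'$ and $M'\ot M$ for $M\in\cS$ and $M'\in\cE$. Hence $D_\cE=\Co G$ for some group $G$, we have $\cS\subseteq\cE'$, and $\pi:D_\cS\to D_\cE$ is cocentral.

With the adjoint action and the regular coaction, $B$ is an object of $\cS$. It is generated by the $H$-invariant vector $e_B$. Symmetrically, $B^\circ$ is an object of $\cS$, on which $H\qq A$ acts faithfully. Thus the image of $H$ in $D_\cS$ is $H\qq A$, and $B$ is a quotient of $D_\cS\ot_{H\qq A}\Co$. The Nichols--Zoeller theorem gives the first of the inequalities
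$$\dim\cS\geq\dim B\,\dim(H\qq A),\qquad \dim\cE\geq\dim A\,\dim(H\qq B).$$
The second is obtained in the same way from $A$ and $A^\circ$.

The product of the right-hand sides is $\dim D$. So both are equalities, $\cS=\cE'$, and multiplication $B^*\ot(H\qq A)\to D_\cS$ is bijective. The Hopf kernel $N$ of $\pi$ has dimension $|V|^2$ and contains the $|V|^2$ distinct group-like elements $\psi v$, with $\psi\in\widehat V$ and $v\in V$. Hence it is a group algebra.

By \eqref{tensor} with $T=1\ot1$, we have $(\cE')_G\simeq\Rep N$ as tensor categories. Now $\Rep D$ is an equivariantization of a $G$-graded extension of $(\cE')_G$ \cite[Section 4.4]{DGNO}. So $\Rep D$ is weakly group-theoretical, and so is its quotient $\Rep H$. The proof of Theorem \ref{main2} is complete. \qed

\section{Consequences}

The obstruction to integral Hopf orders is present under a hypothesis much weaker than simplicity.

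\begin{corollary}
Let $H$ be weakly group-theoretical and not cocommutative. If $\Co$ is its only commutative normal Hopf subalgebra, then $H$ has no integral Hopf order.
\end{corollary}

\begin{proof}
In an admissible pair we would have $A=\Co$. Then $B$ is commutative, so $B=\Co$, and $H=H\qq B$ is cocommutative.
\end{proof}

This covers all the simple, non-commutative and non-cocommutative twists of group algebras, including those in \cite{CM1,CM3,CCM}.

The proof also gives a local-global principle, in which only one place above each prime has to be tested.

\begin{corollary}
Let $H$ be a weakly group-theoretical Hopf algebra over $\Qb$. Suppose that, for each prime $p$, it has a Hopf order over some valuation ring of $\Qb$ of residue characteristic $p$. Then $H$ admits an integral Hopf order.
\end{corollary}

\begin{proof}
Composing each $v_p$ with an automorphism of $\Co$, we may assume that $\Ow_p\cap\Qb$ is the given valuation ring. Then $H\ot\Co$ has a model, and Theorems \ref{main1} and \ref{main2} apply.
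\end{proof}

\begin{remark}
The middle factor $B\qq A$ cannot be omitted. Nikshych's Hopf algebras are weakly group-theoretical and have integral Hopf orders \cite{CM2}. They are not group-theoretical, so they are not abelian extensions. Hence $A\neq B$ in each of their admissible pairs.
\end{remark}

\begin{remark}
We have not proved that a semisimple Hopf algebra with an integral Hopf order must be weakly group-theoretical. By Theorem \ref{main2}, this is exactly what is needed for the criterion to hold for all semisimple Hopf algebras. By Section 4, it would suffice to establish Proposition \ref{Nnilp} without that hypothesis.
\end{remark}

\begin{thebibliography}{DGNO}

\bibitem[BS]{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}. Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, and R. Remmert, \emph{Non-Archimedean analysis}. Springer, 1984.

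\bibitem[CCM]{CCM} G. Carnovale, J. Cuadra, and E. Masut, \emph{Non-existence of integral Hopf orders for twists of several simple groups of Lie type}. arXiv:2108.12324.

\bibitem[CD]{CD} A. Chermak and A. Delgado, \emph{A measuring argument for finite groups}. Proc. Amer. Math. Soc. 107 (1989).

\bibitem[CM1]{CM1} J. Cuadra and E. Meir, \emph{On the existence of orders in semisimple Hopf algebras}. Trans. Amer. Math. Soc. 368 (2016).

\bibitem[CM2]{CM2} J. Cuadra and E. Meir, \emph{Orders of Nikshych's Hopf algebra}. J. Noncommut. Geom. 11 (2017).

\bibitem[CM3]{CM3} J. Cuadra and E. Meir, \emph{Non-existence of Hopf orders for a twist of the alternating and symmetric groups}. J. London Math. Soc. 100 (2019).

\bibitem[CM4]{CM4} J. Cuadra and E. Meir, \emph{Existence of integral Hopf orders in twists of group algebras}. arXiv:2211.00097.

\bibitem[Da]{Da} A. Davydov, \emph{Pentagon equation and matrix bialgebras}. Comm. Algebra 29 (2001).

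\bibitem[DT]{DT} Y. Doi and M. Takeuchi, \emph{Cleft comodule algebras for a bialgebra}. Comm. Algebra 14 (1986).

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{On braided fusion categories I}. Selecta Math. 16 (2010).

\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, \emph{On the exponent of finite-dimensional Hopf algebras}. Math. Res. Lett. 6 (1999).

\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, \emph{The classification of triangular semisimple and cosemisimple Hopf algebras over an algebraically closed field}. Internat. Math. Res. Notices (2000).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{Tensor categories}. Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}. Adv. Math. 226 (2011).

\bibitem[Fa]{Fa} L. Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats}. J. Reine Angew. Math. 645 (2010).

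\bibitem[La]{La} R. G. Larson, \emph{Orders in Hopf algebras}. J. Algebra 22 (1972).

\bibitem[Mi]{Mi} G. Militaru, \emph{Heisenberg double, pentagon equation, structure and classification of finite-dimensional Hopf algebras}. J. London Math. Soc. 69 (2004).

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}. CBMS 82, Amer. Math. Soc., 1993.

\bibitem[M\"u]{Mu} M. M\"uger, \emph{On the structure of modular categories}. Proc. London Math. Soc. 87 (2003).

\bibitem[Na]{Na} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}. Internat. J. Math. 29 (2018).

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains, and N. J. A. Sloane, \emph{The invariants of the Clifford groups}. Des. Codes Cryptogr. 24 (2001).

\bibitem[Pa]{Pa} B. Pareigis, \emph{When Hopf algebras are Frobenius algebras}. J. Algebra 18 (1971).

\bibitem[Po]{Po} B. Poonen, \emph{Maximally complete fields}. Enseign. Math. 39 (1993).

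\bibitem[Ra]{Ra} D. E. Radford, \emph{Minimal quasitriangular Hopf algebras}. J. Algebra 157 (1993).

\bibitem[Sc]{Sc} H.-J. Schneider, \emph{Normal basis and transitivity of crossed products for Hopf algebras}. J. Algebra 152 (1992).

\bibitem[Sk]{Sk} S. Skryabin, \emph{Structure of $H$-semiprime Artinian algebras}. Algebr. Represent. Theory 14 (2011).

\bibitem[St]{St} D. \c Stefan, \emph{The set of types of $n$-dimensional semisimple and cosemisimple Hopf algebras is finite}. J. Algebra 193 (1997).

\end{thebibliography}

\end{document}
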